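\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Cok{\operatorname{Cok}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\Db{\mathsf{D^b}}
\def\Kb{\mathsf{K^b}}
\def\ds{\mathsf{D_{sg}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\w}{\boldsymbol{\omega}}
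\newcommand{\HH}{\mathsf{H}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[A short proof of Ogawa's singular equivalence]{A short proof of Ogawa's singular equivalence for Auslander-Buchweitz approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ogawa's theorem that a generalized Auslander-Buchweitz triple $\A\supseteq\X\supseteq\w$ yields a triangle equivalence between the singularity categories of $\A/[\w]$ and $\X/[\w]$. The quasi-inverse is explicit: it is the left adjoint of restriction, applied termwise to bounded complexes and not derived. Everything needed to justify this is read off from the homology sequence of one mapping cone.
\end{abstract}

\section{Introduction}
For an additive category $\B$ with weak kernels, the finitely presented contravariant functors from $\B$ to abelian groups form an abelian category $\mod\B$. Following Buchweitz \cite{Buc} and Orlov \cite{Orl}, one attaches to $\B$ the \emph{singularity category}
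$$\ds(\B):=\Db(\mod\B)/\Kb(\proj\B).$$

Chen \cite{Che09,Che10} gave a criterion for an idempotent $e$ of a Noetherian ring $\Lambda$ to induce an equivalence $\ds(\Lambda)\simeq\ds(e\Lambda e)$. Matsui and Takahashi \cite{MT} found equivalences of this kind between stable categories of resolving subcategories. Ogawa \cite{Oga} extended Chen's criterion to functor categories and used it to generalize their result to the following setting, which is modelled on \cite{ABu}.

Let $\w$ be a subcategory of an abelian category $\C$. A morphism $f$ is an \emph{$\w$-epimorphism} if $\C(W,f)$ is surjective for all $W\in\w$. We write $\widehat{\w}$ for the class of objects $Y$ having an exact sequence $0\to W_n\to\cdots\to W_0\to Y\to0$ with all $W_i\in\w$.

\begin{condition}\label{cond}
The category $\C$ is abelian with enough projectives, $\A\supseteq\X\supseteq\w$ are subcategories of $\C$, both $\X$ and $\w$ are contravariantly finite in $\A$, and the following hold.
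\begin{itemize}
\item[(AB1)] $\A$ contains the kernel of each $\w$-epimorphism between its objects.
\item[(AB2)] $\Ext^i_\C(\X,\w)=0$ for all $i>0$.
\item[(AB3)] Each $M\in\A$ has a right $\X$-approximation $p_M:X_M\to M$ whose kernel $Y_M$ lies in $\A\cap\widehat{\w}$.
\end{itemize}
\end{condition}

Put $\oA:=\A/[\w]$ and $\oX:=\X/[\w]$. We prove the main theorem of \cite{Oga}, together with a description of the inverse.

\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:A}
Under Condition \ref{cond}, restriction along $\oX\hookrightarrow\oA$ induces a triangle equivalence $\ds(\oA)\xto{\sim}\ds(\oX)$. A quasi-inverse is given by applying the left adjoint of restriction to each term of a bounded complex.
\end{mainthm}

For example, the theorem applies to $\mod\Lambda\supseteq{}^\perp T\supseteq\mathsf{add}\,T$ for a cotilting module $T$ over a finite dimensional algebra, and to the situation of \cite[Thm.~5.4(3)]{MT}; see \cite[\S\S3.2, 3.3]{Oga}.

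The only earlier proof we know in this generality is Ogawa's. Its formal half identifies $\mod\oX$ with a Serre quotient of $\mod\oA$, passes to derived categories by Miyachi's theorem \cite[Thm.~3.2]{Miy}, and interchanges two Verdier quotients. Its homological half constructs a right adjoint to $\oX\hookrightarrow\oA$, and then proves that modules vanishing on $\oX$ have finite projective dimension. For the latter, a long resolution is built inductively from the horseshoe and snake lemmas and is used twice: over $\A/[\X]$ to reduce to special modules, and over $\oA$ to treat those.

We verify the same criterion as Ogawa, but replace both halves of the argument.
\begin{itemize}
\item The left adjoint of restriction need not be exact, but it sends bounded acyclic complexes to perfect ones. So it acts on singularity categories as it stands, and the unit and counit exhibit it as the inverse (Section \ref{sect:2}). Serre quotients, Miyachi's theorem and the interchange of quotients are not needed.
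\item The homology sequence of one mapping cone gives all the hypotheses of the criterion (Section \ref{sect:3}). For a module vanishing on $\oX$ this sequence is a projective resolution, and it breaks off because the underlying chain map can be chosen to factor through a bounded complex. There is no reduction to special modules, and $\A/[\X]$ does not appear.
\end{itemize}

The ingredients have precedents. Applying adjoints termwise is a familiar way to compare derived categories along a Serre quotient; compare \cite{Kra}. Singular equivalences have been obtained from derived adjoint pairs by Qin \cite{Qin}, and from the left adjoint $\Lambda e\otimes_{e\Lambda e}-$ by Shen \cite{She}. Shen applies this functor to complexes of projectives and assumes that $\Lambda e$ has finite projective dimension over $e\Lambda e$; we need no such assumption on the left adjoint. The sequence in Proposition \ref{prop:cone} is a form of the resolution of Auslander and Reiten \cite{AR} and of \cite[Prop.~3.6]{Oga}; see also \cite{BM}. None of these results is used in our proof.

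\subsection*{Notation and convention}
Categories and functors are additive. Subcategories are full and closed under isomorphisms and finite direct sums. The ideal $[\w]$ consists of the morphisms factoring through an object of $\w$. A \emph{$\B$-module} is a contravariant functor from $\B$ to abelian groups. Complexes are indexed homologically.

Apart from textbook homological algebra, we use only Freyd's theorem \cite[Thm.~1.4]{Fre}: if $\B$ has weak kernels, then $\mod\B$ is abelian, with kernels and cokernels computed objectwise. Its projective objects are the direct summands of representable modules. A bounded complex is \emph{perfect} if it is isomorphic in $\Db(\mod\B)$ to a bounded complex of projectives. By truncation, this holds if all its terms, or all its homology modules, have finite projective dimension.

\section{An explicit inverse in the Chen-Ogawa criterion}\label{sect:2}
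In this section $\B$ is a category with weak kernels and $\D$ is a contravariantly finite subcategory. Then $\D$ has weak kernels: take one in $\B$ and compose it with a right $\D$-approximation. Each $\B(-,B)|_\D$ is finitely presented: take a right $\D$-approximation of $B$, and then approximate its weak kernel. Thus restriction is an exact functor $Q:\mod\B\to\mod\D$.

We recall its left adjoint. Write $G\in\mod\D$ as $\Cok\D(-,u)$ for a morphism $u$ in $\D$, and put $LG:=\Cok\B(-,u)$. The Yoneda lemma gives
$$\Hom(LG,F)\cong\Ker F(u)\cong\Hom(G,QF),$$
naturally in $F\in\mod\B$, so $L$ extends to a left adjoint of $Q$. It preserves projectives because $Q$ is exact. The unit $G\to QLG$ is an isomorphism, since it identifies both sides with $\Cok\D(-,u)$. By the triangle identity, the counit $\varepsilon:LQ\to 1$ becomes invertible after applying $Q$.

The assertion about $Q$ in the next theorem is due to Ogawa \cite[Thm.~2.2]{Oga}, and to Chen \cite{Che09} for rings.

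\begin{theorem}\label{thm:criterion}
Assume that
\begin{itemize}
\item[\textnormal{(i)}] $Q\B(-,B)$ has finite projective dimension for each $B\in\B$;
\item[\textnormal{(ii)}] each $F\in\mod\B$ with $QF=0$ has finite projective dimension.
\end{itemize}
Then $Q$ and $L$, applied termwise to bounded complexes, induce mutually quasi-inverse triangle equivalences between $\ds(\B)$ and $\ds(\D)$.
\end{theorem}

\begin{proof}
The functor $Q$ is exact and, by (i), preserves perfect complexes. So it induces a triangle functor $\bar Q:\ds(\B)\to\ds(\D)$. Since $Q$ commutes with homology, (ii) shows that
\begin{equation}\label{eq:perfect}
\text{a bounded complex $C$ in $\mod\B$ is perfect if $QC$ is acyclic.}
\end{equation}

Being additive, $L$ gives a triangle functor
$$\Kb(\mod\D)\to\Kb(\mod\B)\to\ds(\B).$$
If $C\in\Kb(\mod\D)$ is acyclic, then so is $QLC\cong C$, and $LC$ is perfect by \eqref{eq:perfect}. Hence this functor factors through $\Db(\mod\D)$. It also annihilates bounded complexes of projectives, so it induces a triangle functor $\bar L:\ds(\D)\to\ds(\B)$.

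The unit and counit induce natural transformations $1\to\bar Q\bar L$ and $\bar L\bar Q\to1$, because every morphism in a singularity category is a composite of chain maps and inverses of chain maps. The first is invertible already on complexes. As for the second, $Q\varepsilon_C$ is an isomorphism for each $C\in\Kb(\mod\B)$, so the cone of $\varepsilon_C$ is perfect by \eqref{eq:perfect}. Thus $\varepsilon_C$ is invertible in $\ds(\B)$.
\end{proof}

\section{The singular equivalence from a mapping cone}\label{sect:3}
We assume Condition \ref{cond} from now on. This section proves the following.

\begin{theorem}\label{thm:main}
The categories $\oA$ and $\oX$ have weak kernels. The restriction functor $\mod\oA\to\mod\oX$ and its left adjoint, applied termwise, induce mutually quasi-inverse triangle equivalences between $\ds(\oA)$ and $\ds(\oX)$.
\end{theorem}

\subsection{Resolutions of morphisms}
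For a complex $K=(\cdots\to K_1\to K_0\to0)$ with terms in $\A$, let $\HH_i(K)$ be the $i$-th homology of the complex of $\A$-modules $\A(-,K)$. We call $K$ an \emph{$\w$-resolution of $f:N\to M$} if its differential $K_1\to K_0$ is $f$, if $K_i\in\w$ for $i\geq2$, and if $\HH_i(K)$ vanishes on $\w$ for all $i\geq0$. In that case the $\HH_i(K)$ are $\oA$-modules. We record three standard facts of relative homological algebra.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\textnormal{(a)}] Every $\w$-epimorphism in $\A$ has an $\w$-resolution.
\item[\textnormal{(b)}] Let $K$ be an $\w$-resolution and put $Z_i:=\Ker(K_i\to K_{i-1})$. Then $Z_i\in\A$, and $\HH_i(K)=\oA(-,Z_i)$ whenever $K_{i+1}\in\w$.
\item[\textnormal{(c)}] Let $K$ and $K'$ be $\w$-resolutions of $f:N\to M$ and $f':N'\to M$. If $f$ factors through $f'$, then $1_M$ extends to a chain map $K\to K'$.
\end{itemize}
\end{lemma}

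\begin{proof}
(a) Alternately take kernels, which lie in $\A$ by (AB1), and right $\w$-approximations.

(b) We have $Z_0=K_0$, and $K_{i+1}\to Z_i$ is an $\w$-epimorphism with kernel $Z_{i+1}$. So all $Z_i$ lie in $\A$ by (AB1). If $K_{i+1}\in\w$, the image of $\A(-,K_{i+1})\to\A(-,Z_i)$ consists exactly of the morphisms factoring through $\w$.

(c) The factorization gives the component in degree $1$. For $i\geq2$ we have $K_i\in\w$, so $\A(K_i,K')$ is acyclic, and a chain map defined below degree $i$ extends to degree $i$.
\end{proof}

For each $M\in\A$, fix a right $\w$-approximation $w_M:W_M\to M$ and an $\w$-resolution $R^M$ of $w_M$. As $w_M$ factors through every $\w$-epimorphism to $M$, Lemma \ref{lem:basic}(c) shows that a chain map $\varphi$ as in the next statement always exists.

\begin{proposition}\label{prop:cone}
Let $K$ be an $\w$-resolution of $f:N\to M$, let $\varphi:R^M\to K$ be a chain map extending $1_M$, and let $E$ be its mapping cone. The homology sequence of $\varphi$ has the form
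\begin{equation}\label{eq:long}
\begin{split}
\cdots\to\HH_2(K)\to\HH_2(E)&\to\HH_1(R^M)\xto{\HH_1(\varphi)}\HH_1(K)\\
&\to\oA(-,N)\xto{f\circ-}\oA(-,M)\to\HH_0(K)\to0,
\end{split}
\end{equation}
and every term to the left of $\HH_0(K)$ is a representable $\oA$-module.
\end{proposition}

\begin{proof}
The complex $\A(-,E)$ is the cone of $\A(-,\varphi)$, so we have a long exact sequence. It shows that all $\HH_i(E)$ vanish on $\w$. Also $E_i=K_i\oplus R^M_{i-1}$ lies in $\w$ for $i\geq2$. Thus $E$ is an $\w$-resolution of the split epimorphism $(f\ \ 1):N\oplus M\to M$. In particular $\HH_0(E)=0$.

By Lemma \ref{lem:basic}(b), the modules $\HH_i(R^M)$, $\HH_i(K)$ and $\HH_i(E)$ are representable for $i\geq1$, and $\HH_0(R^M)=\oA(-,M)$. The kernel of $(f\ \ 1)$ is $\binom{-1}{f}:N\to N\oplus M$, so $\HH_1(E)=\oA(-,N)$. The map $\HH_1(E)\to\HH_0(R^M)$ is induced by the projection $N\oplus M\to M$, and is therefore $f\circ-$.
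\end{proof}

Conditions (AB2) and (AB3) enter only through the next lemma.

\begin{lemma}\label{lem:bounded}
For each $M\in\A$, the morphism $p_M$ has a bounded $\w$-resolution $S^M$ such that all $\HH_i(S^M)$ vanish on $\X$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to W_n\to\cdots\to W_0\to Y_M\to0$ with all $W_i\in\w$, and splice it with $0\to Y_M\to X_M\to M$ to obtain
$$S^M:=(0\to W_n\to\cdots\to W_0\to X_M\xto{p_M}M).$$
Let $X\in\X$. By (AB2) and dimension shifting, $\Ext^i_\C(X,\widehat{\w})=0$ for $i>0$, so $\C(X,-)$ keeps the first sequence exact. It takes the second to a short exact sequence, since $p_M$ is a right $\X$-approximation. Hence $\A(X,S^M)$ is acyclic. This applies in particular to $X\in\w$.
\end{proof}

\subsection{Verification of the criterion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the hypotheses of Theorem \ref{thm:criterion} for $\B=\oA$ and $\D=\oX$. Right $\X$-approximations remain approximations modulo $[\w]$, so $\oX$ is contravariantly finite in $\oA$. Any $f:N\to M$ in $\A$ is isomorphic in $\oA$ to the $\w$-epimorphism $(f\ \ w_M):N\oplus W_M\to M$. Hence, when working in $\oA$, we may assume that $f$ has an $\w$-resolution $K$.

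\emph{Weak kernels.} In \eqref{eq:long} the module $\HH_1(K)$ is representable. Exactness at $\oA(-,N)$ then says that $f$ has a weak kernel in $\oA$.

\emph{Hypothesis} (i). Take $K=S^M$ in \eqref{eq:long}. Since $\HH_1(S^M)$ and $\HH_0(S^M)$ vanish on $\X$, the module $\oA(-,M)|_{\oX}$ is isomorphic to $\oX(-,X_M)$, which is projective.

\emph{Hypothesis} (ii). Suppose that $F\in\mod\oA$ vanishes on $\oX$. Write $F=\Cok\oA(-,f)$, where $f:N\to M$ has an $\w$-resolution $K$. By \eqref{eq:long} we have $F\cong\HH_0(K)=\Cok\A(-,f)$. As $F(X_M)=0$, the morphism $p_M$ factors through $f$. Lemma \ref{lem:basic}(c) now gives chain maps
$$R^M\to S^M\to K$$
extending $1_M$. Take $\varphi$ to be their composite. Since $S^M$ is bounded, $\HH_i(\varphi)=0$ for some $i\geq1$. Therefore \eqref{eq:long} breaks off to a finite projective resolution
\begin{equation}\label{eq:finite}
0\to\HH_i(K)\to\HH_i(E)\to\HH_{i-1}(R^M)\to\cdots\to F\to0.
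\end{equation}
Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\section{A bound and an example}
The projective objects of $\C$ played no role above, so Theorem \ref{thm:A} holds in any abelian category, with $\Ext$ taken in the sense of Yoneda. The proof also controls the projective dimensions in hypothesis (ii).

\begin{proposition}\label{prop:bound}
Let $F$ be the cokernel of a morphism $\oA(-,N)\to\oA(-,M)$, and suppose that $F$ vanishes on $\oX$. If there is an exact sequence $0\to W_n\to\cdots\to W_0\to Y_M\to0$ with all $W_i\in\w$, then $F$ has projective dimension at most $3n+2$.
\end{proposition}

\begin{proof}
Build $S^M$ from this sequence. Then $0\to S^M_{n+2}\to S^M_{n+1}\to S^M_n$ is exact in $\C$, so $\HH_{n+1}(S^M)=0$. We may thus take $i=n+1$ in \eqref{eq:finite}, which is a resolution of length $3i-1$.
\end{proof}

\begin{example}
Let $\Lambda$ be a finite dimensional algebra of finite global dimension $d\geq1$. Take $\A=\C=\mod\Lambda$ and $\X=\w=\proj\Lambda$. Then $\oX=0$, and $n=d-1$ works for every $M$. Proposition \ref{prop:bound} recovers the bound $3d-1$ of Auslander and Reiten \cite[Prop.~10.2]{AR} for the global dimension of $\mod(\underline{\mod}\,\Lambda)$.
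\end{example}

\end{document}
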